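# A short proof of the Naito–Sagaki theorem on level-zero Demazure crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naito and Sagaki described the Demazure subcrystals of a level-zero extremal weight module in terms of the initial and final directions of semi-infinite Lakshmibai–Seshadri paths. We give a short proof of their theorem in full generality. The new step is a minimum principle. If there is a counterexample $(\eta,x)$, then one that minimizes the mean square distance between $x\lambda$ and the directions of $\eta$ is a straight line modulo $\delta$. For straight lines, the theorem reduces to deciding when a monomial times a Schur polynomial is a polynomial.

## 1. Introduction

Let $U_q$ be an untwisted quantum affine algebra and $\lambda$ a level-zero dominant integral weight. Kashiwara [K94, K05] showed that the extremal weight module $V(\lambda)$ has a global basis indexed by a crystal $\mathcal B(\lambda)$, and that each Demazure submodule $V_x^\pm(\lambda)$ corresponds to a subset $\mathcal B_x^\pm(\lambda)$. Building on Beck and Nakajima [BN], Ishii, Naito and Sagaki [INS] identified $\mathcal B(\lambda)$ with the crystal $\mathbb B(\lambda)$ of semi-infinite Lakshmibai–Seshadri paths.

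Write $\iota(\eta)$ and $\kappa(\eta)$ for the initial and final directions of a path, and $\preceq$ for the semi-infinite Bruhat order. Let $\Psi_\lambda,\Psi_\lambda^\vee:\mathcal B(\lambda)\to\mathbb B(\lambda)$ be the normalized isomorphisms recalled in §2.4 and §4.

**Theorem** (Naito–Sagaki [NS, Theorems 1 and 4.2.1]). *For every level-zero dominant integral weight $\lambda$ and every $x\in(W^J)_{\rm af}$,*

$$\Psi_\lambda(\mathcal B_x^-(\lambda))=\{\eta\in\mathbb B(\lambda):\kappa(\eta)\succeq x\},\tag{A}$$

$$\Psi_\lambda^\vee(\mathcal B_x^+(\lambda))=\{\eta\in\mathbb B(\lambda):x\succeq\iota(\eta)\}.\tag{B}$$

**The known proof.** The highest weight analogue, due to Kashiwara [K93] and Littelmann [L], follows from the Demazure recursion by induction on length. At level zero that induction has no starting point. The only proof I know is the original one in [NS, §5]. Later papers such as [KNS, §2.4] quote the theorem, and [AdK] mentions its twisted analogue as expected. After establishing the recursion, the proof in [NS] has two stages.

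1. Proposition 5.2.2 of [NS] decides which extremal elements lie in which Demazure subcrystals. It uses a computation for translations, three inductions, [AK, Lemma 1.4], and the inclusions of Demazure modules along $\preceq$, which come from [K05, Proposition 2.8].
2. Lemma 5.4.1 of [NS] carries an arbitrary path to an extremal one. It concatenates three sequences of operators, obtained from [AK, Lemma 1.4], [K02b, Corollaire 9.1.4] and [NS08, Lemma 4.3.2]. Two further inductions then give the two inclusions in (A).

**What is new.** Lemma 2 below replaces both stages, apart from the computation for translations. Its proof is an elementary calculation with weights, and it treats both inclusions at once. None of the outside results listed in the two stages is needed, and no result of [NS] is assumed. Our inputs, stated in §2, are earlier results on which [NS] also relies.

The recursion in Lemma 1(a) and the use of the leading monomial of a Schur polynomial in Lemma 3 follow [NS]; we prove both here. The idea of finding extremal elements by optimizing a quadratic function of the weight goes back to [K94, §9.3]. Here we optimize over pairs $(\eta,x)$ and combine this with a bound on degrees.

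## 2. Definitions and quoted results

### 2.1. The semi-infinite order

We use the standard notation $I_{\rm af}=I\sqcup\{0\}$, $\alpha_j$, $r_j$, $\delta$ and $W_{\rm af}=W\ltimes\{t_\xi:\xi\in Q^\vee\}$. We write $\xi=\sum_{i\in I}\xi_i\alpha_i^\vee$. The level-zero fundamental weights are $\varpi_i$, for $i\in I$.

Let $\deg$ be the linear form on level-zero weights with $\deg\varpi_i=0$ and $\deg\delta=1$. Positive roots have nonnegative degree. On level-zero weights, the invariant form $(\ ,\ )$ is rational and positive semidefinite with kernel $\mathbb R\delta$, and
$$t_\xi\mu=\mu-\langle\xi,\mu\rangle\delta .$$
We write $\equiv$ for congruence modulo $\mathbb R\delta$.

Fix $\lambda=\sum_{i\in I} m_i\varpi_i$ with $m_i\in\mathbb Z_{\ge0}$, and put $J=\{i\in I:m_i=0\}$. The group $(W_J)_{\rm af}=W_J\ltimes Q_J^\vee$ is generated by the reflections that fix $\lambda$. We work with the left $W_{\rm af}$-set
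$$X=W_{\rm af}/(W_J)_{\rm af},$$
and write $e$ and $t_\xi$ also for their cosets. For $x\in X$ the weight $x\lambda$ is well defined. Note that $r_jx=x$ if $(\alpha_j,x\lambda)=0$, and that $x\lambda\equiv\lambda$ exactly when $x$ is the coset of a translation.

Each $x\in X$ has a unique *Peterson representative* $\dot x$, characterized by $\dot x\alpha>0$ and $\dot x(\delta-\alpha)>0$ for all $\alpha\in\Delta_J^+$. This identifies $X$ with $(W^J)_{\rm af}$; see [INS, §2.3].

Put $\ell^{\infty/2}(wt_\xi)=\ell(w)+2\langle\xi,\rho\rangle$. For a positive real root $\beta$, draw an edge $x\xrightarrow{\beta}y$ if $\dot y=r_\beta\dot x$ and $\ell^{\infty/2}(\dot y)=\ell^{\infty/2}(\dot x)+1$. These edges generate the order $\preceq$. We use three standard properties from [INS].

- **(O1)** If $x\xrightarrow{\beta}y$, then $(\beta,x\lambda)>0$. If $(\alpha_j,x\lambda)>0$, then $x\prec r_jx$. (Corollary 4.2.2 and Remark 4.1.3.)
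- **(O2)** *Lifting.* Let $x\preceq y$ and $(\alpha_j,x\lambda)>0$. If $(\alpha_j,y\lambda)\le0$, then $r_jx\preceq y$. If $(\alpha_j,y\lambda)<0$, then $x\preceq r_jy$. (Lemma 4.1.6.)
- **(O3)** $t_{-\xi}\preceq e$ if and only if $\xi_i\ge0$ for all $i\in I\setminus J$. (Proposition 6.2.2 and Corollary 4.2.2.)

### 2.2. Paths

We follow [INS, §3.1]. A path $\eta=(x_1,\dots,x_s;a_0,\dots,a_s)\in\mathbb B(\lambda)$ consists of *directions* $x_1\succ\dots\succ x_s$ in $X$ and rational numbers $0=a_0<\dots<a_s=1$. For each $u<s$, there must be a directed chain from $x_{u+1}$ to $x_u$ whose edges $y\xrightarrow{\beta}y'$ satisfy $a_u\langle\beta^\vee,y\lambda\rangle\in\mathbb Z$.

Put $\iota(\eta)=x_1$ and $\kappa(\eta)=x_s$. Let $\bar\eta$ be the piecewise linear map that starts at $0$ and has velocity $x_u\lambda$ on $[a_{u-1},a_u]$. The weight of $\eta$ is $\operatorname{wt}\eta=\bar\eta(1)$.

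To define $f_j$, let $m$ be the minimum of $h(\tau)=\langle\alpha_j^\vee,\bar\eta(\tau)\rangle$. If $h(1)=m$, then $f_j\eta=0$. Otherwise, take the interval from the last time at which $h=m$ to the first later time at which $h=m+1$. The function $h$ is strictly increasing on this interval, and $f_j$ applies $r_j$ to the directions there. The partial inverse $e_j$ is defined in the same way with time reversed.

These operators make $\mathbb B(\lambda)$ a crystal, with $\varepsilon_j$ and $\varphi_j$ given by string lengths. Put $f_j^{\max}\eta=f_j^{\varphi_j(\eta)}\eta$. Since $\varphi_j(\eta)=\varepsilon_j(\eta)+\langle\alpha_j^\vee,\operatorname{wt}\eta\rangle$,
$$\operatorname{wt}(f_j^{\max}\eta)=r_j(\operatorname{wt}\eta)-\varepsilon_j(\eta)\alpha_j.\tag{1}$$

### 2.3. Modules

The module $V(\lambda)$ has an extremal generator $v_\lambda$ and a global basis $\{G(b):b\in\mathcal B(\lambda)\}$. The group $W_{\rm af}$ acts on extremal vectors by operators $S_y^{\rm norm}$. On an extremal vector of weight $\mu$ with $n=\langle\alpha_j^\vee,\mu\rangle$, the reflection $r_j$ acts as $F_j^{(n)}$ if $n\ge0$, and as $E_j^{(-n)}$ if $n\le0$.

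A reflection that fixes $\lambda$ also fixes $v_\lambda$, as one sees by conjugating it to a simple reflection. So $v(x)=S_x^{\rm norm}v_\lambda$ is defined for $x\in X$. By [K05, §§2.6, 2.8], there are subsets $\mathcal B_x^\pm(\lambda)\subset\mathcal B(\lambda)$ with
$$V_x^\pm(\lambda):=U_q^\pm v(x)=\operatorname{span}\{G(b):b\in\mathcal B_x^\pm(\lambda)\}.$$

We use the following two results of Kashiwara.

- **(K1)** Let $B\subset\mathcal B(\lambda)$, and suppose that $M=\operatorname{span}G(B)$ is $F_j$-stable. Then $f_jB\subset B\cup\{0\}$, and $\sum_{k\ge0}E_j^kM$ is spanned by the $G(b)$ with $b\in\bigcup_{k\ge0}e_j^kB\setminus\{0\}$. (This is the $\mathfrak{sl}_2$ case of the result of [K93] recalled at the start of [K05, §2.8], with $E$ and $F$ exchanged.)
- **(K2)** The module $V(\varpi_i)$ has a linear automorphism $Z_i$ of weight $-\delta$ that commutes with all $E_j$ and $F_j$. For $k\in\mathbb Z$, the weight space of weight $\varpi_i-k\delta$ is spanned by $Z_i^kv_{\varpi_i}$. (See [K02, §5.2 and Proposition 5.8]; our $Z_i$ is $z_i^{-1}$ there.)

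Put
$$\widetilde V=\bigotimes_{i\in I\setminus J}V(\varpi_i)^{\otimes m_i},\qquad \tilde v=\bigotimes_{i\in I\setminus J}v_{\varpi_i}^{\otimes m_i}.$$
Let $Z_{i,l}$ act as $Z_i$ on the $l$-th copy of $V(\varpi_i)$. These operators commute with each other and with $U_q^-$.

Let $\overline{\rm Par}$ be the set of tuples $\mathbf c=(\rho^{(i)})_{i\in I\setminus J}$ in which $\rho^{(i)}$ is a partition with at most $m_i$ parts. Let ${\rm Par}$ be the subset in which each $\rho^{(i)}$ has fewer than $m_i$ parts. Write $s_{\mathbf c}(Z)=\prod_i s_{\rho^{(i)}}(Z_{i,1},\dots,Z_{i,m_i})$ for the product of Schur polynomials.

Beck and Nakajima define elements $S_{\mathbf c}^-\in U_q^-$ for $\mathbf c\in\overline{\rm Par}$, and prove the following [BN, Proposition 4.10, Corollary 4.15, Theorem 4.16].

- **(BN)** There is an injective $U_q$-linear map $\Phi:V(\lambda)\to\widetilde V$ with $\Phi(v_\lambda)=\tilde v$. For $\mathbf c\in\overline{\rm Par}$ we have $S_{\mathbf c}^-\tilde v=s_{\mathbf c}(Z)\tilde v$. For $\mathbf c\in{\rm Par}$, the vector $S_{\mathbf c}^-v_\lambda$ is a global basis element, denoted $G(u^{\mathbf c})$.

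### 2.4. The normalization

Call a path *distinguished* if all its directions are translations and its final direction is $e$. Each component of $\mathcal B(\lambda)$ contains exactly one $u^{\mathbf c}$, and each component of $\mathbb B(\lambda)$ contains exactly one distinguished path. The isomorphism $\Psi_\lambda$ is obtained by matching these elements [BN, Theorem 4.16; INS, Propositions 3.2.2, 3.2.4, 7.1.2, 7.2.1]. We use only the following property.

- **(N)** $\Psi_\lambda$ is a crystal isomorphism that maps $\{u^{\mathbf c}:\mathbf c\in{\rm Par}\}$ onto the set of distinguished paths.

## 3. Proof of (A)

Identify $\mathcal B(\lambda)$ with $\mathbb B(\lambda)$ by $\Psi_\lambda$, and put
$$D_x=\mathcal B_x^-(\lambda),\qquad P_x=\{\eta:\kappa(\eta)\succeq x\}.$$
Call a pair $(\eta,x)\in\mathbb B(\lambda)\times X$ *bad* if $\eta$ lies in exactly one of $D_x$ and $P_x$. We must show that there are no bad pairs.

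**Lemma 1.** *Both families, $A_x=D_x$ and $A_x=P_x$, have the following properties.*

- (a) *If $(\alpha_j,x\lambda)>0$, then $\eta\in A_x\iff f_j^{\max}\eta\in A_{r_jx}$.*
- (b) *If $\eta\in A_x$, then $\deg(x\lambda-\operatorname{wt}\eta)\ge0$.*

*Proof for $D_x$.* Part (b) holds because $U_q^-$ does not raise degrees.

For (a), consider the subalgebra generated by $U_q^-$, $E_j$ and the Cartan part $U_q^0$. By the commutation relations, it equals both $\sum_kU_q^-E_j^kU_q^0$ and $\sum_kE_j^kU_q^-U_q^0$. The vectors $v(x)$ and $v(r_jx)$ generate the same module over it, and $E_jv(x)=0$. Hence
$$V_x^-(\lambda)=\sum_{k\ge0}E_j^k\,V_{r_jx}^-(\lambda).$$
Now (K1), applied to $B=D_{r_jx}$, gives (a).

*Proof for $P_x$.* By (O1), $\deg y\lambda$ weakly decreases as $y$ increases. Since $\operatorname{wt}\eta$ is a convex combination of weights $x_u\lambda$ with $x_u\succeq x$, part (b) follows.

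For (a), put $y=\kappa(\eta)$ and $y'=\kappa(f_j^{\max}\eta)$. The operator $f_j$ reflects only segments on which $h$ increases, and a path killed by $f_j$ cannot end with such a segment. So $y'=r_jy$ if $(\alpha_j,y\lambda)>0$, and $y'=y$ otherwise. In both cases $y\preceq y'$ and $(\alpha_j,y'\lambda)\le0$.

If $x\preceq y$, then $x\preceq y'$, and (O2) gives $r_jx\preceq y'$. Conversely, if $r_jx\preceq y'$, then $x\preceq y'$. Either $y'=y$, or $(\alpha_j,y'\lambda)<0$ and (O2) gives $x\preceq r_jy'=y$. ∎

The next lemma uses nothing about $D_x$ and $P_x$ except Lemma 1.

**Lemma 2 (minimum principle).** *If there is a bad pair, then there is a bad pair $(\eta,x)$ in which $\eta$ is distinguished and $x$ is a translation.*

*Proof.* When $(\alpha_j,x\lambda)>0$, call
$$(\eta,x)\longmapsto(f_j^{\max}\eta,\;r_jx)$$
the *move at $j$*. By Lemma 1(a), a pair is bad if and only if its image under a move is bad.

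To each pair attach the weight $\gamma=x\lambda-\operatorname{wt}\eta$ and the number $N=(\gamma,x\lambda)$. All weights in $W_{\rm af}\lambda$ have the same norm, so
$$N=\tfrac12\sum_{u=1}^s(a_u-a_{u-1})\,\|x\lambda-x_u\lambda\|^2\ \ge\ 0.\tag{2}$$
By (1), the move at $j$ has the effect
$$\gamma\longmapsto r_j\gamma+\varepsilon_j(\eta)\alpha_j,\qquad N\longmapsto N-\varepsilon_j(\eta)\,(\alpha_j,x\lambda).\tag{3}$$

The values of $N$ have bounded denominators, so we may choose a bad pair $(\eta,x)$ with $N$ minimal. By (3) and minimality, in any sequence of moves starting from this pair, $\varepsilon_j=0$ at every step. Each step therefore just reflects $\gamma$.

*Step 1: $N=0$.* For every sufficiently divisible integer $k>0$, the element $\xi=\sum_{i\in I}k(x\lambda,\varpi_i)\alpha_i^\vee$ lies in $Q^\vee$. It satisfies
$$t_\xi\mu=\mu-k(\mu,x\lambda)\delta$$
for all level-zero $\mu$. Take a reduced expression $t_\xi=r_{j_p}\cdots r_{j_1}$. For each $l$, the root $\beta_l=r_{j_1}\cdots r_{j_{l-1}}\alpha_{j_l}$ is positive and $t_\xi\beta_l$ is negative. This forces
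$$0<(\beta_l,x\lambda)=(\alpha_{j_l},\,r_{j_{l-1}}\cdots r_{j_1}x\lambda).$$
So the moves at $j_1,\dots,j_p$ can be made in turn. They lead to a bad pair whose attached weight is $t_\xi\gamma=\gamma-kN\delta$. Lemma 1(b) applies to every bad pair, and gives $\deg\gamma\ge kN$. Since $k$ can be arbitrarily large, $N=0$.

*Step 2: moving the final direction to $e$.* Consider any bad pair $(\eta,x)$ with $N=0$. By (2), $x_u\lambda\equiv x\lambda$ for all $u$. So for each $j$ the function $h$ is linear, with slope $n=\langle\alpha_j^\vee,x\lambda\rangle$. Let $r_j\eta$ be obtained by applying $r_j$ to all directions of $\eta$. There are three cases.

- If $n>0$, then $f_j^{\max}\eta=r_j\eta$, so a move takes $(\eta,x)$ to $(r_j\eta,r_jx)$.
- If $n<0$, then $e_j^{-n}\eta=r_j\eta$, and a move takes $(r_j\eta,r_jx)$ to $(\eta,x)$.
- If $n=0$, the two pairs are equal.

In each case $(r_j\eta,r_jx)$ is again a bad pair with $N=0$. Thus $W_{\rm af}$ permutes the bad pairs with $N=0$, and we can arrange that $\kappa(\eta)=e$. Then $x_u\lambda\equiv x\lambda\equiv\lambda$ for all $u$, so $x$ and all the $x_u$ are translations. ∎

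By (N), it remains to show that no pair $(u^{\mathbf c},t_{-\xi})$ is bad. Since $\kappa(u^{\mathbf c})=e$, property (O3) says that $u^{\mathbf c}\in P_{t_{-\xi}}$ exactly when $\xi_i\ge0$ for all $i\in I\setminus J$. The following lemma therefore completes the proof of (A).

**Lemma 3.** *Let $\mathbf c\in{\rm Par}$ and $\xi\in Q^\vee$. Then $u^{\mathbf c}\in D_{t_{-\xi}}$ if and only if $\xi_i\ge0$ for all $i\in I\setminus J$.*

*Proof.* For fixed $y\in W_{\rm af}$ and $j\in I_{\rm af}$, the numbers $(\alpha_j,y\varpi_i)=(y^{-1}\alpha_j,\varpi_i)$ are all nonnegative or all nonpositive. So the vectors $S_y^{\rm norm}v_{\varpi_i}$ are all highest, or all lowest, for the $j$-th copy of $U_q(\mathfrak{sl}_2)$. Hence $S_{r_j}^{\rm norm}$ acts on their tensor product factor by factor, up to a nonzero scalar. It follows that every $S_y^{\rm norm}$ acts on $\tilde v$ in this way.

Put $Z^\xi=\prod_{i,l}Z_{i,l}^{\xi_i}$. Since $t_{-\xi}\varpi_i=\varpi_i+\xi_i\delta$, (K2) shows that $\Phi(v(t_{-\xi}))$ is a nonzero multiple of $Z^{-\xi}\tilde v$. By (BN),
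$$u^{\mathbf c}\in D_{t_{-\xi}}\iff s_{\mathbf c}(Z)\tilde v\in U_q^-Z^{-\xi}\tilde v\iff Z^\xi s_{\mathbf c}(Z)\tilde v\in U_q^-\tilde v.\tag{4}$$

Suppose that $\xi_i\ge0$ for all $i\in I\setminus J$. Then $Z^\xi s_{\mathbf c}(Z)=s_{\mathbf c'}(Z)$, where $\mathbf c'\in\overline{\rm Par}$ is obtained by adding $\xi_i$ columns of height $m_i$ to each $\rho^{(i)}$. Since $s_{\mathbf c'}(Z)\tilde v=S_{\mathbf c'}^-\tilde v$, the conditions in (4) hold.

Conversely, suppose that they hold. Grade $\widetilde V$ by the degrees of its individual tensor factors. The space $U_q^-\tilde v$ lies in the part where all these degrees are nonpositive. A Laurent monomial $\prod Z_{i,l}^{n_{i,l}}$ sends $\tilde v$ to a nonzero vector of multidegree $(-n_{i,l})$. So no negative exponent occurs in $Z^\xi s_{\mathbf c}(Z)$. But this Laurent polynomial contains the monomial $\prod_{i,l} Z_{i,l}^{\,\xi_i+\rho^{(i)}_l}$, and $\rho^{(i)}_{m_i}=0$. Hence $\xi_i\ge0$ for all $i\in I\setminus J$. ∎

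## 4. Proof of (B)

As in [NS], the map $\Psi_\lambda^\vee$ is defined by duality, and (B) follows formally from (A). We include the details. Let $w_0$ be the longest element of $W$, put $\lambda'=-w_0\lambda$, and let $J'$ and $X'$ be the objects attached to $\lambda'$.

**Paths.** The map $x\mapsto x^\vee=xw_0$ is a $W_{\rm af}$-equivariant bijection $X\to X'$, and $x^\vee\lambda'=-x\lambda$. We check that it reverses edges.

For a real root $\beta$, let $n(\beta)$ be the least integer for which $\beta+n(\beta)\delta$ is positive. Directly from the definitions,
$$n(-\beta)=1-n(\beta),\qquad \ell^{\infty/2}(y)=\sum_{\alpha\in\Delta^+}n(y\alpha).$$
Moreover, $y\in W_{\rm af}$ is a Peterson representative exactly when $n(y\alpha)=0$ for all $\alpha\in\Delta_J^+$.

Let $w$ be the shortest element of $w_0W_{J'}$. It maps $\Delta_{J'}^+$ onto $\Delta_J^+$, and $\Delta^+\setminus\Delta_{J'}^+$ onto $-(\Delta^+\setminus\Delta_J^+)$. Hence $\dot xw$ is the Peterson representative of $x^\vee$, and
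$$\ell^{\infty/2}(\dot xw)=|\Delta^+\setminus\Delta_J^+|-\ell^{\infty/2}(\dot x).$$
Thus $x\xrightarrow{\beta}y$ if and only if $y^\vee\xrightarrow{\beta}x^\vee$, and in that case $\langle\beta^\vee,y^\vee\lambda'\rangle=\langle\beta^\vee,x\lambda\rangle$. It follows that
$$\eta^\vee=(x_s^\vee,\dots,x_1^\vee;\,1-a_s,\dots,1-a_0)$$
defines a bijection $\mathbb B(\lambda)\to\mathbb B(\lambda')$. This bijection negates weights, exchanges $e_j$ and $f_j$, and satisfies $\kappa(\eta^\vee)=\iota(\eta)^\vee$.

**Crystal bases.** We recall Kashiwara's description [K94; K05, §§2.4, 2.6, 2.8]. The crystal $\bigsqcup_\mu\mathcal B(\infty)\otimes\{\tau_\mu\}\otimes\mathcal B(-\infty)$ carries a Weyl group action $S_y$ and an involution
$$(b_1\otimes\tau_\mu\otimes b_2)^*=b_1^*\otimes\tau_{-\mu-\operatorname{wt}b_1-\operatorname{wt}b_2}\otimes b_2^*.$$
The crystal $\mathcal B(\mu)$ consists of the elements $b$ of the $\mu$-th piece for which $b^*$ is extremal. The map $S_y^*=*\circ S_y\circ *$ is a crystal isomorphism $\mathcal B(\mu)\to\mathcal B(y\mu)$. An element $b\in\mathcal B(\mu)$ lies in $\mathcal B_y^+(\mu)$ exactly when $S_y^*b$ has first factor $u_\infty$. It lies in $\mathcal B_y^-(\mu)$ exactly when $S_y^*b$ has last factor $u_{-\infty}$.

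The automorphism of $U_q$ that exchanges $E_j$ and $F_j$ induces bijections $\vee:\mathcal B(\pm\infty)\to\mathcal B(\mp\infty)$ commuting with $*$. Put
$$(b_1\otimes\tau_\mu\otimes b_2)^\vee=b_2^\vee\otimes\tau_{-\mu}\otimes b_1^\vee .$$
This map negates weights, exchanges $e_j$ and $f_j$, and commutes with $*$. So it commutes with every $S_y$ and $S_y^*$, and maps $\mathcal B(\mu)$ onto $\mathcal B(-\mu)$.

**Conclusion.** For $b\in\mathcal B(\lambda)$, put $b'=S_{w_0}^*(b^\vee)\in\mathcal B(\lambda')$. The isomorphism $\Psi_\lambda^\vee$ is defined by $(\Psi_\lambda^\vee b)^\vee=\Psi_{\lambda'}(b')$. We have $S_{\dot xw_0}^*b'=(S_{\dot x}^*b)^\vee$, so (A) for $\lambda'$ gives
$$b\in\mathcal B_x^+(\lambda)\iff b'\in\mathcal B_{x^\vee}^-(\lambda')\iff\kappa(\Psi_{\lambda'}b')\succeq x^\vee\iff x\succeq\iota(\Psi_\lambda^\vee b).$$
This proves (B). ∎
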